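\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Dtors}{D_{\mathrm{tors}}}
\newcommand{\Nuc}{\mathrm{Nuc}}
\newcommand{\eNuc}{\mathrm{Nuc}^{\mathrm{Ef}}}
\newcommand{\csNuc}{\mathrm{Nuc}^{\mathrm{CS}}}
\newcommand{\dualpr}{\mathrm{Cat}^{\mathrm{dual}}_{\mathrm{st}}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}_{\mathrm{st}}}
\newcommand{\mcg}{\mathrm{mcg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\oang}[1]{\langle #1\rangle_{\otimes}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
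\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Reconstruction of Formal Schemes\\ from Nuclear Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsukawa proved that a Noetherian formal scheme is the Balmer spectrum of the maximal strongly compactly generated localizing ideal of its category of nuclear modules.
We give a shorter proof, based on one fact: every continuous symmetric monoidal functor from nuclear modules to the derived category of a field factors through torsion modules.
The same fact shows that \(\X\mapsto\eNuc(\X)\) and \(\X\mapsto\csNuc(\X)\) are fully faithful on all Noetherian formal schemes, with no condition on a base ring or on residue fields.
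\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of Matsukawa's theorem \cite{Mat26} that a Noetherian formal scheme can be reconstructed from its nuclear modules.

There are two categories of nuclear modules on a formal scheme \(\X\): the category \(\eNuc(\X)\) of Efimov \cite{Efi25} and the category \(\csNuc(\X)\) of Clausen and Scholze \cite{Sch26}.
Throughout, \(\cN\) stands for either \(\eNuc\) or \(\csNuc\).
We write \(\Dtors(\X)\) for the derived category of torsion modules, and \(N^\mcg\) for the largest localizing ideal of \(N\) that is generated by compact objects of \(N\) as a localizing subcategory.

\begin{thm}[Theorems \ref{thm:mcg} and \ref{thm:reconstruction}, Corollary \ref{cor:iso}]\label{thm:A}
Let \(\X\) and \(\Y\) be Noetherian formal schemes.
\begin{enumerate}
\item We have \(\cN(\X)^\mcg\cong\Dtors(\X)\) and \(\Spec(\Ho(\cN(\X))^\mcg)\cong\X\), naturally in \(\X\).
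\item A symmetric monoidal triangulated equivalence \(\Ho(\cN(\X))\cong\Ho(\cN(\Y))\) induces an isomorphism \(\X\cong\Y\).
\end{enumerate}
\end{thm}

This is the main theorem of \cite{Mat26}.
For \(\csNuc\) it is stated there under the assumption that the restriction functors to some affine cover are quotient functors; we do not need this assumption.

The key step is Proposition \ref{prop:points}: for a field \(K\), no continuous symmetric monoidal functor \(\cN(\X)\to D(K)\) kills the torsion modules.
Such a functor would express the infinite identity matrix over \(K\) as a finite sum of matrices of rank one.
If \(\cN(\X)^\mcg\) were larger than \(\Dtors(\X)\), finite localization would produce such a functor.
So the two agree, and a support argument computes the spectrum.

The same proposition gives full faithfulness.
Let \(\dualpr\) denote the \(\infty\)-category of dualizable stable \(\infty\)-categories and strongly continuous functors.

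\begin{thm}[Theorem \ref{thm:ff}]\label{thm:B}
The contravariant functor \(\cN\) from Noetherian formal schemes to \(\CAlg(\dualpr)\) is fully faithful.
For every ring \(k\), so is the induced functor from Noetherian formal \(k\)-schemes to \(\CAlg(\dualpr)_{D(k)/}\).
\end{thm}

In \cite[Section 6]{Mat26} this is proved when \(k\) is \(\mathbf{Z}\) or a field and the residue fields have transcendence degree less than the continuum over \(k\), with a further assumption for \(\csNuc\) in the non-affine case.

The statement of Theorem \ref{thm:A}, the ideal \(N^\mcg\), and the version of the Balmer spectrum used here are due to Matsukawa.
So is the idea of obtaining a contradiction from a diagonal matrix of infinite rank \cite[Section 3]{Mat26}.
There the matrix appears at the end of a computation of mapping complexes in the affine Clausen--Scholze category.
The result is transported to \(\eNuc\) by the comparison functor, and is then globalized by a descent theorem for rigidifications.
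Field-valued points, in the spirit of Liu \cite{Liu11}, are treated by a separate cardinality argument.

What is new here is to apply the rank argument to field-valued points, and to construct the matrix globally from a presentation of the unit as a colimit of compact objects.
For \(\eNuc\) this removes the computation, the comparison with \(\csNuc\), and the descent theorem.
For both categories it removes the cardinality argument and the use of inverse limits of dualizable categories.
We use no result of \cite{Mat26}; the background facts that we quote are stated in Section 2 and in the appendix.

Section 3 proves the key proposition and identifies \(\cN(\X)^\mcg\).
Section 4 computes the spectrum of \(\Dtors(\X)\), and Section 5 deduces Theorem \ref{thm:A}.
Section 6 proves Theorem \ref{thm:B}.
The appendix is used only for \(\csNuc\) on non-affine formal schemes.

\subsection*{Assumptions and Notation}

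Rings are commutative, and formal schemes are Noetherian.
In the notation \(\Spf R\), the ring \(R\) is Noetherian and complete with respect to an ideal of definition \(I\).
A functor is continuous if it preserves colimits, and strongly continuous if its right adjoint does too.
We write \(\Ho(C)\) for the homotopy category of \(C\), and \(C^\kappa\) for the subcategory of \(\kappa\)-compact objects.

\section{Preliminaries}

\subsection{Tensor triangulated categories and rigidity}

A tt-\(\infty\)-category is an object of \(\CAlg(\PrL)\).
Morphisms in \(\CAlg(\PrL)\) are called homomorphisms, and \(\Map\) denotes the space of homomorphisms.
A tt-\(\infty\)-category is compactly generated if its compact objects generate it, include the unit, and are closed under tensor products.

For a set \(S\) of objects of a tt-\(\infty\)-category \(N\), let \(\ang{S}\) and \(\oang{S}\) be the localizing subcategory and the localizing ideal that it generates.
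The space \(\Map(N/\oang{S},E)\) is the union of those components of \(\Map(N,E)\) that kill \(S\).
A localizing ideal is strongly compactly generated if it equals \(\ang{S}\) for some \(S\subset N^\omega\), and \(N^\mcg\) is the largest such ideal.
It depends only on the tensor triangulated category \(\Ho(N)\).

A tt-\(\infty\)-category \(N\) is rigid if its unit is compact and the multiplication \(N\otimes N\to N\) has a continuous \(N\otimes N\)-linear right adjoint.
We use the following standard properties of a rigid \(N\); see \cite[Chapter 1, Section 9]{GR17} and \cite[Section 1.2]{Efi25}.
The category \(N\) is dualizable, and its compact objects are exactly its dualizable objects.
A homomorphism from \(N\) to a tt-\(\infty\)-category with compact unit is strongly continuous.
If a homomorphism \(\Gamma:N\to T\) has a left adjoint \(\iota\), then the projection formula holds:
\begin{equation}\label{eq:projection}
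\iota(\Gamma(y)\otimes a)\cong y\otimes\iota(a)\qquad(y\in N,\ a\in T).
\end{equation}

\subsection{Torsion modules}

The category \(\Dtors(\Spf R)\) is the quotient of \(D(R)\) by the ideal \(\oang{R[1/r]\mid r\in I}\).
It is equivalent to the category of complexes with \(I\)-power torsion cohomology, and it is generated by the Koszul complex on a finite set of generators of \(I\).
Zariski descent extends \(\Dtors\) to a functor on all formal schemes.
For \(a\in\Dtors(\X)\), put
\[
\supp a=\{x\in\X\mid x^*a\neq0\text{ in }D(\kappa(x))\}.
\]
Then \(\supp(a\otimes b)=\supp a\cap\supp b\).
We recall four standard facts.
\begin{itemize}
\item[(T1)] Compactness and dualizability in \(\Dtors(\X)\) are local conditions.
The quotient functor identifies \(\Perf(R)\) with the dualizable objects of \(\Dtors(\Spf R)\) \cite{BS24}, and the perfect complexes supported on \(V(I)\) with the compact objects.
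\item[(T2)] For an open subset \(U\subset\X\), the restriction \(\Dtors(\X)\to\Dtors(U)\) is a quotient functor.
Its kernel is \(\ang{a_U}\) for a compact object \(a_U\) with support \(\X\setminus U\) \cite{AJPV11}.
In particular, \(a_\emptyset\) generates \(\Dtors(\X)\).
\item[(T3)] An object with empty support is zero \cite[Section 2]{Nee92}.
\item[(T4)] The unit is \(\omega_1\)-compact, and the connective cover of its endomorphism ring spectrum is \(\sO(\X)\).
\end{itemize}
If \(b\) is dualizable, then \(b\otimes a_\emptyset\) is compact and has the same support as \(b\).
Hence \(\supp b\) is closed.

\subsection{Nuclear modules}

Let \(C\) be a compactly generated tt-\(\infty\)-category.
An object \(y\) is nuclear if \(\RHom(c,1)\otimes y\to\RHom(c,y)\) is invertible for all compact \(c\).
The nuclear objects form a full subcategory \(\Nuc(C)\), which contains the dualizable objects and is closed under colimits and tensor products.
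A morphism \(d:w\to w'\) is trace-class if
\[
d=(\varepsilon\otimes\id_{w'})\circ(\id_w\otimes\eta)
\]
for some object \(z\) and some morphisms \(\varepsilon:w\otimes z\to1\) and \(\eta:1\to z\otimes w'\).
The colimit of a sequence of trace-class morphisms between compact objects is nuclear.
For these facts see \cite[Lecture VIII]{CS26}.

Efimov's category is \(\eNuc(\X)=\Nuc(\Ind(\Dtors(\X)^{\omega_1}))\).
Taking the colimit of an ind-object gives a homomorphism \(\Gamma:\eNuc(\X)\to\Dtors(\X)\).
By \cite[Theorem 4.2]{Efi25}, this is the rigidification of \(\Dtors(\X)\).
That is, \(\eNuc(\X)\) is rigid, and \(\Gamma\) induces
\begin{equation}\label{eq:rigidification}
\Map(E,\eNuc(\X))\cong\Map(E,\Dtors(\X))\qquad\text{for every rigid }E.
\end{equation}

For the Clausen--Scholze category, let \(\mathcal{P}_R\) be the additive category of the products \(\prod_AR\) with \(A\) countable.
Its morphisms are the matrices each of whose rows tends to zero \(I\)-adically, and its tensor product is \(\prod_AR\otimes\prod_BR=\prod_{A\times B}R\).
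The derived category \(C_R\) of additive presheaves on \(\mathcal{P}_R\) is a compactly generated tt-\(\infty\)-category, with \(\mathcal{P}_R\subset C_R^\omega\), and \(\csNuc(\Spf R)=\Nuc(C_R)\).
This category is rigid, and it has a fully faithful \(R\)-linear homomorphism to \(\eNuc(\Spf R)\); see \cite[Section 7, in particular Corollary 7.6]{Efi25}.
In general, \(\csNuc(\X)\) is defined by Zariski descent.

\begin{prop}\label{prop:formal}
The category \(\cN(\X)\) is rigid.
There is a homomorphism \(\Gamma:\cN(\X)\to\Dtors(\X)\), natural in \(\X\), which is fully faithful on compact objects and has a fully faithful left adjoint \(\iota\).
In particular, \(\Gamma\) is a quotient functor.
\end{prop}
\begin{proof}
Put \(T=\Dtors(\X)\) and consider \(\eNuc\) first.
The colimit functor \(\Ind(T^{\omega_1})\to T\) has the fully faithful left adjoint \(\iota:T=\Ind(T^\omega)\subset\Ind(T^{\omega_1})\).
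Its values are nuclear, because the objects of \(T^\omega\) are dualizable.
A compact object of \(\eNuc(\X)\) is dualizable, hence compact in \(\Ind(T^{\omega_1})\).
So it lies in \(T^{\omega_1}\), where the colimit functor is fully faithful.

For \(\csNuc(\Spf R)\), restrict \(\Gamma\) to this full subcategory of \(\eNuc(\Spf R)\).
It contains \(\iota(T)\), which is generated by a Koszul complex on the unit.
By \eqref{eq:projection}, \(\Ker\Gamma\) consists of the objects annihilated by that Koszul complex, so \(\Ker\Gamma=\oang{1[1/r]\mid r\in I}\).
This description is compatible with pullback, which gives naturality.
The non-affine case follows by gluing; see the appendix.
\end{proof}

\section{Field-valued points and the maximal strongly compactly generated ideal}

In this section we prove that \(\cN(\X)^\mcg=\iota(\Dtors(\X))\).
Lemma \ref{lem:diagonal} is the rank argument, and Proposition \ref{prop:points} applies it to nuclear modules.
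The example to keep in mind is \(R=\mathbf{Z}_p\), where \(q_n\) is multiplication by \(p^n\), each \(w_i\) is a space of sequences, and both \(d_i\) and \(t\) are the diagonal matrix with entries \(p^n\).

\begin{lem}\label{lem:diagonal}
Let \(C\) be a compactly generated tt-\(\infty\)-category, and let \(q_n:1\to c_n\), \(n\ge0\), be morphisms to dualizable objects.
Suppose that there are trace-class morphisms \(d_i:w_i\to w_{i+1}\), \(i\ge0\), between compact objects, and morphisms \(p_{i,n}:w_i\to c_n^{\otimes i}\) and \(t:1\to w_0\otimes w_1\), such that in \(\Ho(C)\)
\[
p_{i+1,n}\circ d_i=(\id\otimes q_n)\circ p_{i,n},\qquad
(p_{0,m}\otimes p_{1,n})\circ t=\delta_{mn}\,q_n .
\]
If \(K\) is a field, then no homomorphism \(F:\Nuc(C)\to D(K)\) inverts all the \(q_n\).
\end{lem}
\begin{proof}
The objects \(w=\colim_iw_i\) and \(l_n=\colim_ic_n^{\otimes i}\) are nuclear.
Let \(u_n:1\to l_n\) be the canonical morphism.
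The \(p_{i,n}\) induce morphisms \(p_n:w\to l_n\), and \(t\) induces \(\tau:1\to w\otimes w\).
These are morphisms in \(\Nuc(C)\), and
\[
(p_m\otimes p_n)\circ\tau=\delta_{mn}\,u_m\otimes u_n .
\]
Suppose that \(F\) inverts all the \(q_n\).
Then it inverts all the \(u_n\), so \(\lambda_n=F(u_n)^{-1}F(p_n)\) is a linear form on the graded vector space \(V=H^*F(w)\).
The element \(F(\tau)\in V\otimes_KV\) satisfies \((\lambda_m\otimes\lambda_n)(F(\tau))=\delta_{mn}\).
Since \(F(\tau)\) is a finite sum of pure tensors, the infinite matrix \((\delta_{mn})\) has finite rank, which is absurd.
\end{proof}

\begin{prop}\label{prop:points}
Let \(K\) be a field and let \(F:\cN(\X)\to D(K)\) be a homomorphism.
Then \(F\circ\iota\neq0\), and \(F\) kills \(\Ker\Gamma\).
\end{prop}
\begin{proof}
The second assertion follows from the first.
Indeed, choose \(a\) with \(F(\iota a)\neq0\).
If \(\Gamma(y)=0\), then \(F(y)\otimes F(\iota a)=0\) by \eqref{eq:projection}, so \(F(y)=0\).

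\emph{Efimov's category.}
Put \(T=\Dtors(\X)\).
We construct the data of Lemma \ref{lem:diagonal} in \(T^{\omega_1}=\Ind(T^{\omega_1})^\omega\), forming all sums and colimits in \(T\).
By (T4), we can write \(1=\colim_nb_n\) with \(b_n\) compact and \(b_0=0\).
Let \(q_n:1\to c_n\) be the cofiber of \(b_n\to1\).
The \(c_n\) are dualizable, \(c_0=1\), and \(\colim_nc_n=0\).
Put
\[
w_i=\bigoplus_nc_n^{\otimes i},\qquad
z_i=\bigoplus_n(c_n^{\otimes i})^\vee,\qquad
d_i=\bigoplus_n(\id\otimes q_n),
\]
and let \(p_{i,n}\) be the projections.

The transition maps \(c_n\to c_{n+1}\) define an endomorphism \(\sigma\) of \(w_1\).
The cofiber of \(1-\sigma\) is \(\colim_nc_n=0\), so \(1-\sigma\) is invertible.
Let \(s:1=c_0\to w_1\) be the restriction of \((1-\sigma)^{-1}\) to the summand \(c_0\).
Since \((1-\sigma)s\) is the inclusion of \(c_0\), induction on \(n\) gives \(p_{1,n}\circ s=q_n\).

Let \(\varepsilon_i:w_i\otimes z_i\to1\) be evaluation on the diagonal summands and zero on the others.
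Let \(\eta_i\) be the composite
\[
1\xrightarrow{\ s\ }\bigoplus_nc_n
\xrightarrow{\ \mathrm{coev}\otimes\id\ }\bigoplus_n(c_n^{\otimes i})^\vee\otimes c_n^{\otimes(i+1)}
\longrightarrow z_i\otimes w_{i+1},
\]
where the last arrow includes the diagonal summands.
On the summand \(c_n^{\otimes i}\) of \(w_i\), the morphism \((\varepsilon_i\otimes\id)(\id\otimes\eta_i)\) is \(\id\otimes(p_{1,n}s)=\id\otimes q_n\), followed by the inclusion into \(w_{i+1}\).
So this morphism is \(d_i\), and \(d_i\) is trace-class.
As \(z_0=w_0\), we may take \(t=\eta_0\), and then \((p_{0,m}\otimes p_{1,n})t=\delta_{mn}\,p_{1,n}s=\delta_{mn}\,q_n\).
By Lemma \ref{lem:diagonal}, some \(F(q_n)\) is not invertible.
Its fiber \(F(\iota b_n)\) is therefore nonzero.

\emph{The Clausen--Scholze category.}
Let \(\X=\Spf R\) and \(r\in I\).
Take \(c_n=1\), \(q_n=r^n\) and \(w_i=\Pi=\prod_{n\ge0}R\), with its projections.
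Let both \(d_i:\Pi\to\Pi\) and \(t:1\to\Pi\otimes\Pi\) be the diagonal matrix with entries \(r^n\).
Then \(d_i\) is trace-class: take \(z=\Pi\), let \(\eta:1\to\Pi\otimes\Pi\) be the identity matrix, and put \(\varepsilon((a_{mn}))=\sum_nr^na_{nn}\).
By Lemma \ref{lem:diagonal}, \(F(r)=0\) in \(K\).
This holds for all \(r\in I\), so \(F\) is nonzero on the Koszul complex that generates \(\iota(\Dtors(\X))\).
The appendix reduces the general case to the affine one.
\end{proof}

\begin{thm}\label{thm:mcg}
We have \(\cN(\X)^\mcg=\iota(\Dtors(\X))\).
\end{thm}
\begin{proof}
Put \(N=\cN(\X)\) and \(T=\Dtors(\X)\).
The functor \(\iota\) preserves compact objects because \(\Gamma\) is continuous, and its image is an ideal by \eqref{eq:projection}.
So \(\iota(T)\) is a strongly compactly generated localizing ideal.

Let \(M\) be another one, and suppose that some \(b\in M\cap N^\omega\) does not lie in \(\iota(T)\).
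Then the dualizable object \(\Gamma b\) is not compact.
Otherwise the counit \(\iota\Gamma b\to b\) would be a morphism of compact objects inverted by \(\Gamma\), hence an isomorphism.
By (T1), there are an affine open subset \(U=\Spf R\) and a prime \(\mathfrak{p}\not\supset I\) in the support of the perfect complex corresponding to \((\Gamma b)|_U\).
Put \(N_0=\ang{N^\omega}=\Ind(N^\omega)\).
The composite
\[
N^\omega\xrightarrow{\ \Gamma(-)|_U\ }\Perf(R)\longrightarrow\Perf(\kappa(\mathfrak{p}))
\]
extends to a homomorphism \(\phi:N_0\to D(\kappa(\mathfrak{p}))\) with \(\phi(b)\neq0\) and \(\phi\circ\iota=0\).

We claim that \(\phi\) extends to \(N\).
Finite localization \cite{Mil92}, \cite[Theorem 4.1]{BF11}, applied to \(M\subset N_0\), gives a cofiber sequence \(e\to1\to g\) with \(e\in M\) and \(g\otimes M=0\).
Since \(M\) is an ideal of \(N\), we have \(e\otimes N=M=e\otimes N_0\).
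Hence the homomorphism
\[
N_0/\oang{g}\longrightarrow N/\oang{g}
\]
is an equivalence, both sides being identified with \(M\) by \(e\otimes-\).
From \(\phi(g)\otimes\phi(b)=0\) we get \(\phi(g)=0\).
So \(\phi\) factors through \(N_0/\oang{g}\), which proves the claim.
The extension kills \(\iota(T)\), contrary to Proposition \ref{prop:points}.
Thus \(M\subset\iota(T)\).
\end{proof}

\section{Balmer spectrum of the category of torsion modules}

We recall the variant of Balmer's spectrum \cite{Bal05} defined in \cite[Section 4]{Mat26}.
Let \(T\) be a tensor triangulated category whose compact objects generate it and are closed under tensor products.
A prime is a compactly generated localizing ideal \(P\neq T\) such that, for compact \(a\) and \(b\), the relation \(a\otimes b\in P\) implies \(a\in P\) or \(b\in P\).
The space \(\Spec(T)\) consists of the primes, and its closed subsets are generated by the sets \(\Supp(a)=\{P\mid a\notin P\}\) for \(a\in T^\omega\).
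Its structure sheaf is the sheafification of \(U\mapsto\End(1_{T/I_U})\), where
\[
I_U=\ang{a\in T^\omega\mid\Supp(a)\cap U=\emptyset}.
\]
A homomorphism \(F:T\to T'\) is cg-preserving if, for every \(a\in T^\omega\), the ideal \(\oang{F(a)}\) is generated as an ideal by finitely many compact objects.
The associated morphism of spectra sends \(Q\) to \(\ang{a\in T^\omega\mid F(a)\in Q}\), and acts by \(F\) on endomorphisms of the units.

We compute the spectrum of \(\Dtors(\X)\) directly, by the support arguments of Neeman \cite{Nee92} and Balmer \cite{Bal05}.
See \cite{AJS04} and \cite{HN26} for related results on formal schemes.

\begin{lem}\label{lem:support}
Let \(a,b\in\Dtors(\X)\) with \(b\) dualizable.
If \(\supp a\subset\supp b\), then \(a\in\oang{b}\).
\end{lem}
\begin{proof}
Take the localization triangle \(a'\to a\to a''\) with \(a'\in\oang{b}\) and \(a''\in\oang{b}^\perp\).
The supports of \(a\) and \(a'\) lie in \(\supp b\), hence so does that of \(a''\).
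On the other hand, \(\Hom(c,b^\vee\otimes a'')=\Hom(c\otimes b,a'')=0\) for all \(c\).
So \(b^\vee\otimes a''=0\), and \(\supp a''\) does not meet \(\supp b^\vee=\supp b\).
By (T3), \(a''=0\).
\end{proof}

\begin{thm}\label{thm:spectrum}
The map \(x\mapsto P_x=\ang{a\in\Dtors(\X)^\omega\mid x^*a=0}\) underlies an isomorphism of ringed spaces \(\X\cong\Spec(\Ho(\Dtors(\X)))\).
For every morphism \(f:\Y\to\X\), the functor \(f^*\) is cg-preserving and induces \(f\) on spectra.
\end{thm}
\begin{proof}
A compact object \(a\) lies in \(P_x\) if and only if \(x\notin\supp a\), so \(P_x\) is prime.
By (T2), the supports of compact objects are exactly the closed subsets of \(\X\).
Hence \(x\mapsto P_x\) is a topological embedding.

Let \(P\) be a prime.
Since \(\X\) is Noetherian, we can choose a compact object \(a\notin P\) with minimal support \(Z\), and \(Z\neq\emptyset\) by (T3).
Suppose that \(Z\) is the union of two proper closed subsets, and choose compact objects \(a_1,a_2\) with these supports.
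They lie in \(P\) by minimality, so \(a\in\oang{a_1\oplus a_2}\subset P\) by Lemma \ref{lem:support}, a contradiction.
Thus \(Z\) is irreducible; let \(x\) be its generic point.
Let \(b\) be compact.
If \(x\in\supp b\), then \(a\in\oang{b}\), so \(b\notin P\).
If \(x\notin\supp b\), then \(a\otimes b\in P\) by minimality, so \(b\in P\).
Therefore \(P=P_x\).

By (T2) and (T3), \(I_U\) is the kernel of restriction to \(U\), and the quotient by it is \(\Dtors(U)\).
By (T4), the structure presheaf is \(\sO_\X\).

Finally, let \(a\in\Dtors(\X)\) be compact.
The dualizable object \(f^*a\) has the same support as a compact object, and the two generate the same ideal by Lemma \ref{lem:support}.
So \(f^*\) is cg-preserving.
It also follows that \(f^*a\in P_y\) if and only if \(y^*f^*a=0\), that is, if and only if \(a\in P_{f(y)}\).
On endomorphisms of the units, \(f^*\) induces the map \(\sO(U)\to\sO(f^{-1}U)\) given by \(f\).
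\end{proof}

\section{Reconstruction from nuclear modules}

We can now prove the main theorem.

\begin{thm}\label{thm:reconstruction}
The functor \(\cN\) takes values in \(\CAlg(\dualpr)\), and the compact objects of \(\cN(\X)\) are dualizable.
For \(f:\Y\to\X\), the functor \(f^*:\cN(\X)\to\cN(\Y)\) descends, along the right adjoints of the inclusions, to a cg-preserving homomorphism \(\cN(\X)^\mcg\to\cN(\Y)^\mcg\).
The resulting functor
\[
\X\longmapsto\Spec(\Ho(\cN(\X))^\mcg)
\]
is isomorphic to the inclusion of Noetherian formal schemes into locally ringed spaces.
\end{thm}
\begin{proof}
The first sentence follows from rigidity.
By Theorem \ref{thm:mcg}, the right adjoint of the inclusion of \(\cN(\X)^\mcg\) is the quotient homomorphism \(\Gamma:\cN(\X)\to\Dtors(\X)\), which is natural in \(\X\).
Now apply Theorem \ref{thm:spectrum}.
\end{proof}

\begin{cor}\label{cor:iso}
A symmetric monoidal triangulated equivalence \(\Ho(\cN(\X))\cong\Ho(\cN(\Y))\) induces an isomorphism of formal schemes \(\X\cong\Y\).
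\end{cor}
\begin{proof}
The construction in Theorem \ref{thm:reconstruction} uses only the tensor triangulated structure, so we obtain an isomorphism of locally ringed spaces.
It respects the adic topologies, because the largest ideal of definition consists of the sections that vanish at every point.
\end{proof}

\section{Full faithfulness}

Proposition \ref{prop:points} reduces full faithfulness to the corresponding statement for torsion modules.
That statement is a form of Tannaka duality, and we prove it by the usual localization argument.
See \cite{Bha16} for schemes and algebraic spaces, and \cite{MS26} for a version for derived formal stacks.

\begin{prop}\label{prop:tannaka}
Pullback gives an equivalence \(\Hom(\Y,\X)\cong\Map(\Dtors(\X),\Dtors(\Y))\).
\end{prop}
\begin{proof}
For a ring \(R\), homomorphisms \(D(R)\to E\) correspond to maps of \(\mathbb{E}_\infty\)-rings from \(R\) to the endomorphisms of \(1_E\) \cite[Section 4.8.5]{Lur17}.
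So (T4) gives
\begin{equation}\label{eq:affine}
\Map(D(R),\Dtors(\Y))\cong\Hom(R,\sO(\Y)).
\end{equation}
Let \(\X=\Spf R\).
By (T3), the homomorphism attached to \(\varphi:R\to\sO(\Y)\) kills \(R[1/r]\) if and only if \(\varphi(r)\) vanishes at every point of \(\Y\).
This holds for all \(r\in I\) exactly when \(\varphi\) is continuous.
This proves the affine case.

In general, consider the morphism \(h\to H\) of sheaves of spaces on \(\Y\), where \(h(V)=\Hom(V,\X)\) and \(H(V)=\Map(\Dtors(\X),\Dtors(V))\).
Choose a finite affine open cover \(\{U_i\}\) of \(\X\), and define \(h_i\to H_i\) in the same way with \(U_i\) in place of \(\X\).
By (T2), \(H_i\subset H\) is the subsheaf of those \(F\) with \(F(a_{U_i})=0\).
Its preimage in \(h\) is \(h_i\), and \(h_i\to H_i\) is an equivalence by the affine case.
So it suffices to show that every \(F\in H(V)\) lies locally in some \(H_i\).

The objects \(F(a_{U_i})\) are dualizable, so their supports are closed.
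These supports have empty intersection, because \(\bigotimes_ia_{U_i}=0\).
Their complements therefore cover \(V\), and by (T3) \(F\) lies in \(H_i\) on the \(i\)-th complement.
\end{proof}

\begin{thm}\label{thm:ff}
For all Noetherian formal schemes \(\X\) and \(\Y\), pullback identifies \(\Hom(\Y,\X)\) with each of
\[
\Map(\cN(\X),\eNuc(\Y))\qquad\text{and}\qquad\Map(\csNuc(\X),\csNuc(\Y)).
\]
These are also the mapping spaces in \(\CAlg(\dualpr)\).
The same holds for morphisms over a ring \(k\) and homomorphisms under \(D(k)\).
\end{thm}
\begin{proof}
Let \(F:\cN(\X)\to\Dtors(\Y)\) be a homomorphism.
For every \(y\in\Y\), the homomorphism \(y^*F\) kills \(\Ker\Gamma\) by Proposition \ref{prop:points}.
By (T3), so does \(F\).
Together with \eqref{eq:rigidification} and Proposition \ref{prop:tannaka}, this gives
\begin{align*}
\Map(\cN(\X),\eNuc(\Y))&\cong\Map(\cN(\X),\Dtors(\Y))\\
&\cong\Map(\Dtors(\X),\Dtors(\Y))\cong\Hom(\Y,\X).
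\end{align*}

Next consider the map
\[
\Map(\csNuc(\X),\csNuc(\Y))\longrightarrow\Map(\csNuc(\X),\Dtors(\Y))\cong\Hom(\Y,\X).
\]
For affine \(\Y\) it is an inclusion of components, by \eqref{eq:rigidification} and the embedding \(\csNuc(\Y)\subset\eNuc(\Y)\).
Passing to the limit over affine open subsets, we get the same for every \(\Y\).
The map has the section \(f\mapsto f^*\), so it is an equivalence.

Homomorphisms between rigid categories are strongly continuous, which gives the assertion about \(\CAlg(\dualpr)\).
Finally, \(\Gamma\) is fully faithful on the unit, so \(\Map(D(k),\cN(\Y))\cong\Hom(k,\sO(\Y))\) as in \eqref{eq:affine}.
Taking fibers over the structure map of \(\Y\) gives the statement over \(k\).
\end{proof}

\appendix

\section{Gluing Clausen--Scholze categories}

Here we extend Propositions \ref{prop:formal} and \ref{prop:points} for \(\csNuc\) from affine formal schemes to arbitrary ones.
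We use the original description of \(\csNuc(\Spf R)\) as the category of nuclear solid \(R\)-modules \cite[Proposition 7.5]{Efi25}, and two facts about solid modules from \cite[Theorem 1.3 and Section 2.2]{AM24}.
First, the nuclear modules are generated under colimits by the \(I\)-complete modules that are discrete modulo \(I\).
Second, a tensor product of connective \(I\)-complete modules is \(I\)-complete.

\begin{lem}\label{lem:idempotent}
For every open subset \(U\subset\X\), the restriction \(\csNuc(\X)\to\csNuc(U)\) is extension of scalars to an idempotent algebra \(A_U\).
\end{lem}
\begin{proof}
Let \(\X=\Spf R\) and \(U=\Spf R'\), and put \(A_U=R'\).
By the first fact, nuclear \(R'\)-modules, including \(R'\), are nuclear over \(R\).
Conversely, an \(R'\)-module that is nuclear over \(R\) is nuclear over \(R'\): its bar resolution presents it as a colimit of base changes of nuclear \(R\)-modules.
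So \(\csNuc(U)\) is the category of \(A_U\)-modules in \(\csNuc(\X)\).
For a second affine open subset \(U'\), the map \(A_U\otimes A_{U'}\to A_{U\cap U'}\) is invertible modulo \(I\), hence invertible by the second fact.
In particular, \(A_U\) is idempotent.

Now let \(U\subset\Spf R\) be a finite union of affine open subsets \(U_i\), and write \(U_S=\bigcap_{i\in S}U_i\) for nonempty \(S\).
Then \(A_U=\lim_SA_{U_S}\) is an idempotent algebra with module category \(\lim_S\csNuc(U_S)=\csNuc(U)\).
These algebras are compatible with restriction to affine open subsets of \(\Spf R\), so they glue over an arbitrary \(\X\).
\end{proof}

Fix a finite affine open cover \(\{U_i\}\) of \(\X\).
Put \(N=\csNuc(\X)\) and \(N_S=\csNuc(U_S)\), and let \(j_S^*:N\to N_S\) be the restriction, with right adjoint \(j_{S*}\).
By descent and Lemma \ref{lem:idempotent}, every \(y\in N\) is naturally a finite limit
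\begin{equation}\label{eq:cech}
y\cong\lim_Sj_{S*}j_S^*y\cong\lim_SA_{U_S}\otimes y .
\end{equation}

\begin{proof}[End of the proof of Proposition \ref{prop:formal}]
Each \(N_S\) is the category of modules over a commutative algebra in some rigid \(\csNuc(U_i)\), so it is rigid.
By \eqref{eq:cech}, the unit of \(N\) is compact.
Let \(\rho\) be the right adjoint of the multiplication of \(N\).
Then \(\rho j_{S*}\) is right adjoint to the composite \(N\otimes N\to N_S\otimes N_S\to N_S\).
The first arrow is an extension of scalars and the second is the multiplication of a rigid category, so \(\rho j_{S*}\) is continuous and \(N\otimes N\)-linear.
By \eqref{eq:cech}, so is \(\rho\).
Thus \(N\) is rigid.

Restriction between affine open subsets preserves the generating Koszul complexes, so it commutes with \(\iota\) as well as with \(\Gamma\).
Hence the adjunctions \(\iota\dashv\Gamma\) glue, and \(\iota\) remains fully faithful.
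Compact objects of \(N\) are dualizable, so they restrict to compact objects.
Full faithfulness of \(\Gamma\) on them therefore follows from the affine case.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:points}]
By \eqref{eq:cech} with \(y=1\), some \(F(A_{U_i})\) is nonzero.
The only nonzero idempotent algebra in \(D(K)\) is \(K\), so \(F\) factors through \(\csNuc(U_i)\).
Restriction to \(U_i\) commutes with \(\iota\) and is essentially surjective on torsion modules.
So \(F\circ\iota\neq0\) by the affine case.
\end{proof}

\end{document}
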